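# A one-page proof that degrees and codegrees control induced subgraph counts of logarithmic size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak, Bhamidi, Chakraborty and Nobel proved that a graph with nearly uniform degrees and codegrees contains the expected number of induced copies of every graph up to an explicit logarithmic size. We give a self-contained proof consisting of a Cauchy–Schwarz estimate and a telescoping sum. It treats all edge densities at once and uses only one-sided hypotheses. It also replaces the $\log\log n$ loss in their range by any function tending to infinity, which is best possible in general.

## 1. Introduction

Fix $p\in(0,1)$ and put $\gamma=\max\{1/p,\,1/(1-p)\}\ge 2$. In a graph $G$, let $d(x)$ be the degree of $x$. The codegree $d(x,x')$ of two distinct vertices is their number of common neighbours.

For a graph $H$ on $[s]=\{1,\dots,s\}$, let $N(H,G)$ be the number of injections $[s]\to V(G)$ that preserve both adjacency and non-adjacency. Thus $G$ contains $N(H,G)/|\mathrm{Aut}(H)|$ induced copies of $H$. In the random graph $G(n,p)$, the expected value of $N(H,G)$ is $(n)_s\,\pi(H)$, where

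$$
(n)_s=n(n-1)\cdots(n-s+1),\qquad \pi(H)=p^{e(H)}(1-p)^{\binom s2-e(H)} .
$$

The following is the main theorem of [1].

**Theorem A** (Basak, Bhamidi, Chakraborty and Nobel). *Fix $p,\delta\in(0,1)$ and $C>0$, and put $\kappa=\min\{1-\delta,\tfrac12\}$. Let $G_n$ be graphs on $n$ vertices such that, for all distinct $x,x'$,*

$$
|d(x)-pn|<Cn^\delta,\qquad |d(x,x')-p^2n|<Cn^\delta. \tag{1}
$$

*There is a constant $C_0'=C_0'(p)>0$ such that*

$$
\frac{N(H,G_n)}{(n)_s\,\pi(H)}\longrightarrow 1\qquad(n\to\infty), \tag{2}
$$

*uniformly over all graphs $H$ on $s\le \kappa\log_\gamma n-C_0'\log\log n$ vertices.*

### Previous work

For fixed $H$, statement (2) is part of the theory of quasi-random graphs of Chung, Graham and Wilson [2].

For growing $H$, Thomason [5] proved (2) for $(p,\lambda)$-jumbled graphs with $p\le 1/2$ whenever $p^sn\gg\lambda s^2$. Here *jumbled* means that every vertex set $U$ spans $p\binom{|U|}2\pm\lambda|U|$ edges. His codegree criterion gives $\lambda=O(n^{(1+\delta)/2})$ under (1). This yields the leading constant $(1-\delta)/2$, which is smaller than $\kappa$.

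The proof of Theorem A in [1, Sections 4–7] adds one vertex at a time. It classifies vertices as good or bad for a given common neighbourhood and reorders each tuple so that the good vertices come first. It then bounds the number of tuples with bad vertices and solves a recursion for the errors. This is done for $p=1/2$ and then adapted to general $p$. I know of no other proof of Theorem A.

### What is new

The main contribution is the short proof, in Section 2, of the following explicit estimate.

**Theorem 1.** *Let $p\in(0,1)$ and $\varepsilon\ge0$. Let $G$ be a graph on $n$ vertices in which every degree is at least $(p-\varepsilon)n$ and every codegree is at most $(p^2+\varepsilon)n$. Suppose that*

$$
\theta:=\sqrt{\varepsilon\gamma^s}+\frac{\gamma^s}{\sqrt n}\le\frac1{100}.
$$

*Then every graph $H$ on $[s]$ satisfies*

$$
\left|\frac{N(H,G)}{n^s\,\pi(H)}-1\right|\le100\,\theta .
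$$

**Corollary 2.** *Assume (1), and let $\omega=\omega(n)\to\infty$ arbitrarily slowly. Then (2) holds uniformly over all graphs $H$ on $s\le\kappa\log_\gamma n-\omega$ vertices. In particular, Theorem A holds with every $C_0'>0$.*

*Proof.* Apply Theorem 1 with $\varepsilon=Cn^{\delta-1}$. Since $\gamma^s\le n^\kappa\gamma^{-\omega}$, we have $\theta\le\sqrt C\,\gamma^{-\omega/2}+\gamma^{-\omega}\to0$. Also $1\ge (n)_s/n^s\ge1-s^2/n\to1$. ∎

Two supplements follow the proof, and neither is needed for it. Section 3 shows that $\omega$ cannot be replaced by a constant. Section 4 extends the argument to common neighbourhoods of more than two vertices.

Both ingredients of the proof have classical origins. Lemma 3 is a weighted form of Thomason's second-moment calculation with codegrees [5, 6]. Deleting one edge at a time is the method of Alon's counting theorem for $(n,d,\lambda)$-graphs [4, Theorem 4.10] and of Conlon, Fox and Zhao [3, Section 3.3]. The new point is that combining the two directly, without passing through a jumbledness parameter, reaches the full range. A suitable order of deletion then removes the $\log\log n$ term.

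## 2. Proof of Theorem 1

Let $A$ and $\bar A$ be the adjacency matrices of $G$ and of its complement. Both have zero diagonal. All expectations are over independent uniformly random vertices of $V=V(G)$.

**Lemma 3.** *Let $w$ be either $A/p$ or $\bar A/(1-p)$. For all $f:V\to[0,a]$ and $g:V\to[0,b]$,*

$$
\bigl|\mathbb E\,(w(x,y)-1)f(x)g(y)\bigr|
\le\gamma\sqrt b\,\Bigl(\sqrt\varepsilon+\sqrt{a/n}\Bigr)\;\mathbb E\,(1+f(x))(1+g(y)).
$$

*Proof.* Put $\alpha=\mathbb Ef$ and $\beta=\mathbb Eg$, so that $\mathbb Ef^2\le a\alpha$ and $\mathbb Eg^2\le b\beta$. Let $h(x,y)=A(x,y)-p$. For $x\ne x'$,

$$
\mathbb E_y\,h(x,y)h(x',y)=\frac{d(x,x')}n-p\,\frac{d(x)+d(x')}n+p^2\le3\varepsilon .
$$

For $x=x'$ the left side is at most $1$. Since $f\ge0$, expanding the square gives

$$
\mathbb E_y\bigl(\mathbb E_x\,h(x,y)f(x)\bigr)^2\le3\varepsilon\alpha^2+a\alpha/n .
$$

By Cauchy–Schwarz,

$$
|\mathbb E\,h(x,y)f(x)g(y)|\le\sqrt{b\beta}\,\Bigl(\alpha\sqrt{3\varepsilon}+\sqrt{a\alpha/n}\Bigr),
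\qquad
\mathbb E\,\mathbf 1_{x=y}f(x)g(y)\le\frac{\sqrt{a\alpha\, b\beta}}{n}.
$$

Now $w-1$ equals either $h/p$ or $-(h+\mathbf 1_{x=y})/(1-p)$. Hence the left side in the lemma is at most

$$
2\gamma\sqrt{b\beta}\,\Bigl(\alpha\sqrt\varepsilon+\sqrt{a\alpha/n}\Bigr).
$$

Finally, use $2\sqrt\beta\le1+\beta$ and $\max\{\alpha,\sqrt\alpha\}\le1+\alpha$. ∎

*Proof of Theorem 1.* Choose random vertices $x_1,\dots,x_s$. For each pair $ij$ with $1\le i<j\le s$, let

$$
W_{ij}=\begin{cases}A(x_i,x_j)/p&\text{if } ij\in E(H),\\[2pt] \bar A(x_i,x_j)/(1-p)&\text{otherwise.}\end{cases}
$$

Then $0\le W_{ij}\le\gamma$. For a set $F$ of such pairs, put

$$
W_F=\prod_{ij\in F}W_{ij},\qquad t(F)=\mathbb E\,W_F,
$$

and let $M$ be the largest of all the numbers $t(F)$. Clearly $t(\emptyset)=1$. Since $W_{ij}=0$ whenever $x_i=x_j$, the set $F$ of all pairs has $t(F)=N(H,G)/(n^s\pi(H))$. So it suffices to prove that $|t(F)-1|\le100\,\theta$ for every $F$.

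**Deleting one pair.** Given $F\neq\emptyset$, choose $ij\in F$ with $i<j$ and with $i$ as large as possible. Split $F\setminus\{ij\}$ into the set $I$ of pairs containing $i$, the set $J$ of pairs containing $j$, and the rest $R$. Then $|I|\le s$. By the choice of $i$, every pair in $J$ joins $j$ to an index smaller than $i$, so $|J|\le i-1$.

Condition on all the vertices except $x_i$ and $x_j$. Then $W_R$ is a nonnegative constant, and $W_I=f(x_i)$ and $W_J=g(x_j)$ for functions with $0\le f\le\gamma^s$ and $0\le g\le\gamma^{i-1}$. For $a=\gamma^s$ and $b=\gamma^{i-1}$, the coefficient in Lemma 3 is

$$
\gamma^{(i+1)/2}\Bigl(\sqrt\varepsilon+\sqrt{\gamma^s/n}\Bigr)=\theta\,\gamma^{-(s-i-1)/2}.
$$

Apply the lemma, multiply by $W_R$, and average over the other vertices. This gives

$$
\begin{aligned}
|t(F)-t(F\setminus\{ij\})|
&\le\theta\,\gamma^{-(s-i-1)/2}\;\mathbb E\,W_R(1+W_I)(1+W_J)\\
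&\le4M\theta\,\gamma^{-(s-i-1)/2},
\end{aligned} \tag{3}
$$

because the expectation equals $t(R)+t(R\cup I)+t(R\cup J)+t(R\cup I\cup J)$.

**Telescoping.** Apply (3) repeatedly until no pair is left. At most $s-i$ pairs have smaller element $i$, and $\gamma\ge2$. Writing $r=s-i$, we obtain for every $F$

$$
|t(F)-1|\le4M\theta\sum_{r\ge1}r\,2^{-(r-1)/2}=\frac{4M\theta}{(1-2^{-1/2})^2}\le50M\theta . \tag{4}
$$

Taking $F$ with $t(F)=M$ gives $M\le1+M/2$, so $M\le2$. Now (4) gives $|t(F)-1|\le100\,\theta$. ∎

This completes the proof of Theorem 1, and hence of Corollary 2 and Theorem A.

**Remark.** In Lemma 3 the codegree error $\sqrt\varepsilon$ is multiplied only by $\sqrt b$. A jumbledness or eigenvalue bound would multiply it by $\sqrt{ab}$, and so would require $\varepsilon\gamma^{2s}\to0$ instead of $\varepsilon\gamma^s\to0$. This accounts for the difference between the constants $(1-\delta)/2$ and $1-\delta$.

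## 3. The condition $\omega\to\infty$ is necessary

We use Thomason's example [5], called the binary graph in [1], where it shows that the leading constant $1/2$ cannot be increased. A closer count gives the following.

**Proposition 4.** *For $p=1/2$ and $0<\delta\le1/2$, Corollary 2 is false if $\omega$ is replaced by any constant.*

*Proof.* Equip $\mathbb F_2^{2m}$ with a nondegenerate alternating bilinear form. Let $G$ be the graph on the $n=4^m-1$ nonzero vectors in which distinct vectors are adjacent when they are orthogonal. Every degree is $2^{2m-1}-2$, and every codegree is $2^{2m-2}-1$ or $2^{2m-2}-3$. So (1) holds with $C=3$.

Fix an integer $c\ge1$, put $s=m-c$, and let $m\to\infty$. Then $s\le\frac12\log_2n-(c-1)$. The number of linearly independent, pairwise orthogonal $(s-1)$-tuples is

$$
L=\prod_{i=0}^{s-2}(2^{2m-i}-2^i).
$$

Likewise, there are $L\,(2^{2m-s+1}-2^{s-1})$ linearly independent ordered $s$-cliques.

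In addition, for each $S\subseteq[s]$ with $|S|\ge3$, there are $L$ ordered $s$-cliques whose only nontrivial linear relation is $\sum_{i\in S}x_i=0$. To obtain them, place one of the $L$ tuples in the positions other than $\max S$ and solve for the remaining entry. There are $2^s-O(s^2)$ such sets $S$, so

$$
N(K_s,G)\ge L\,\bigl(2^{2m-s+1}+2^{s-1}-O(s^2)\bigr).
$$

Also $(n)_s\,\pi(K_s)\le\prod_{i=0}^{s-1}2^{2m-i}$. With $u=4^{-c-1}$, we conclude that

$$
\frac{N(K_s,G)}{(n)_s\,\pi(K_s)}
\ge(1+u-o(1))\prod_{i=0}^{s-2}(1-4^{i-m})
\ge(1+u)(1-u/3)-o(1).
$$

Since $(1+u)(1-u/3)>1$, statement (2) fails. ∎

No claim of optimality is made for $\delta>1/2$ or for $p\ne1/2$.

## 4. Higher codegrees

The second theorem of [1] replaces $1/2$ by $2/3$ in the definition of $\kappa$, again with a $\log\log n$ loss, when common neighbourhoods of three and four vertices are also controlled. The authors suggest that controlling larger sets may improve the range further. Our argument confirms this when Cauchy–Schwarz is replaced by Hölder's inequality. Their theorem follows from the case $k=4$ below.

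**Theorem 5.** *Fix an even integer $k\ge2$, together with $p,\delta\in(0,1)$ and $C>0$. Suppose that for $1\le\ell\le k$, any $\ell$ distinct vertices of $G_n$ have $p^\ell n\pm Cn^\delta$ common neighbours. If $\omega\to\infty$, then (2) holds uniformly over all graphs $H$ on*

$$
s\le\min\Bigl\{1-\delta,\ \frac k{k+2}\Bigr\}\log_\gamma n-\omega
$$

*vertices.*

*Proof.* Put $\varepsilon=Cn^{\delta-1}$ and keep the notation of Lemma 3, assuming $a\le n$ and $b\ge1$. Let $\varphi(y)=\mathbb E_x\,h(x,y)f(x)$. Since $k$ is even,

$$
\mathbb E|\varphi|^k=\mathbb E_{x_1,\dots,x_k}\Bigl[f(x_1)\cdots f(x_k)\;\mathbb E_y\prod_{r=1}^kh(x_r,y)\Bigr].
$$

As $A$ takes only the values $0$ and $1$, we can write $h(x,y)^m=c_m+c_m'A(x,y)$ with $|c_m|,|c_m'|\le1$. Suppose the distinct entries of $(x_1,\dots,x_k)$ have multiplicities $m_1,\dots,m_\ell$. Expanding the product and using the hypothesis shows that the inner expectation is within $2^k\varepsilon$ of

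$$
\prod_{r=1}^{\ell}(c_{m_r}+c'_{m_r}p).
$$

This product vanishes if some $m_r=1$. Such tuples therefore contribute at most $2^k\varepsilon\alpha^k$ in total.

The remaining tuples have $\ell\le k/2$ and fall into at most $k^k$ patterns of equalities. Since $|h|\le1$, each pattern contributes at most $(a/n)^{k-\ell}\alpha^\ell\le(a/n)^{k/2}(1+\alpha)^k$. Hence, with norms taken for the uniform probability measure,

$$
\|\varphi\|_k\le\bigl(2\varepsilon^{1/k}+k\sqrt{a/n}\bigr)(1+\alpha),
\qquad
\|g\|_{k/(k-1)}\le b^{1/k}\beta^{1-1/k}\le b^{1/k}(1+\beta).
$$

The diagonal term $\mathbb E\,\mathbf 1_{x=y}f(x)g(y)$ is at most $a\beta/n\le\beta\sqrt{a/n}$. By Hölder's inequality, Lemma 3 therefore holds with its coefficient replaced by

$$
(k+1)\,\gamma\, b^{1/k}\bigl(\varepsilon^{1/k}+\sqrt{a/n}\bigr).
$$

For $a=\gamma^s\le n$ and $b=\gamma^{i-1}$, this is at most $(k+1)\gamma\,\theta_k\,2^{-(s-i)/k}$, where

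$$
\theta_k=(\varepsilon\gamma^s)^{1/k}+\frac{\gamma^{s(k+2)/(2k)}}{\sqrt n}.
$$

The deletion and telescoping steps of Section 2 now give, for every $F$,

$$
|t(F)-1|\le KM\theta_k,\qquad K=4(k+1)\gamma\sum_{r\ge1}r\,2^{-r/k}<\infty .
$$

In the stated range, $\theta_k\to0$ uniformly. So $M\le2$ for large $n$, and $|t(F)-1|\le2K\theta_k\to0$. Since $(n)_s/n^s\to1$, this proves (2). ∎
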